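\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{A Short Derivation of the Equivocation of Two Edge Type LDPC Codes
for the BEC Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coset encoding with two edge type Low-Density Parity-Check (LDPC)
codes over a wiretap channel made of two Binary Erasure Channels (BEC).
Rathi, Andersson, Thobaben, Kliewer, and Skoglund showed that the
equivocation can be computed from the design rates of two residual
ensembles, provided that these satisfy a counting criterion. Their proof
follows the peeling decoder to its end by the differential equation method.

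We give a short, self-contained proof that does not determine where the
decoder stops. The expected dimension of a random code is a Lipschitz
function of its node and edge counts. It is unchanged by two edge deletions,
and these act on the counts as the two halves of density evolution. Hence it
can be evaluated at the limit of density evolution. The argument holds for
every erasure probability, and its only probabilistic estimate is the
variance of a sum of independent indicators. We also derive in a few lines
the theorem of the same authors that converts a standard ensemble into a two
edge type ensemble with the same design rate and threshold.
\end{abstract}

\section{Introduction}

In Wyner's wiretap channel \cite{Wyn}, Alice encodes a message $\ul S$ into a
word $\ul X$ of $n$ bits. Bob receives this word through one channel and Eve
through another. Here both are erasure channels. We write $\epsilon$ for
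Eve's erasure probability and $\ul Z$ for her observation. Bob should recover
the message, while the equivocation $H(\ul S|\ul Z)/n$ should be as large as
possible.

Sparse graph codes were applied to this channel in \cite{Tha}. Rathi,
Andersson, Thobaben, Kliewer, and Skoglund \cite{RATKS} used two edge type
LDPC ensembles, and spatially coupled versions followed in \cite{RUAS}. The
paper \cite{RATKS} contains a construction theorem
\cite[Thm.~III.1]{RATKS} and, as its main analytical result, a formula for the
conditional entropy that determines the equivocation
\cite[Thm.~V.12]{RATKS}. The formula extends work of M\'easson, Montanari, and
Urbanke \cite{MMU} on standard ensembles. For one edge type, a general rank
formula was later obtained in \cite{CEGHR} by a much longer argument based on
the Aizenman--Sims--Starr scheme.

The proof in \cite{RATKS} studies the graph on which the peeling decoder
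stops. It shows that this graph is uniform given its degrees, and it uses
Wormald's method to show that the degrees concentrate. Their limit is taken
from the solution of the peeling differential equations \cite{LMSS,HW}. The
codewords are then counted with the coefficient asymptotics of \cite{BM}, and
the conclusion is drawn by the arguments of \cite[Thm.~10]{MMU}.

We prove the entropy formula without these tools. We allow a graph to have
\emph{idle} sockets on either side, and we write down a family of degree
profiles $P(x,y)$. Deleting the edges that are idle on the variable side
updates $x$ as in density evolution, and deleting those that are idle on the
check side updates $y$. Neither deletion changes the dimension of the code.
Since the expected dimension is Lipschitz in the profile, we can pass to the
limit of the recursion. Thus we never have to show that the decoder stops near
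the fixed point, or that the fixed point is stable. The proof consists of
Lemmas~\ref{lem:lip}, \ref{lem:step}, and \ref{lem:count}, and the result is
Theorem~\ref{thm:main}.

Several ingredients are borrowed. The plan of bounding the number of codewords
of a residual ensemble is from \cite{MMU}, and the count in
Lemma~\ref{lem:count} is the standard one, also used in \cite{RATKS}. The
uniformity of a partly peeled graph and the binomial form of its degrees go
back to \cite{LMSS}; see \cite{HW} for several edge types. A bounded number of
parallel peeling rounds is a familiar device in the study of cores \cite{Mol},
and it is also used for the rank of XORSAT matrices in \cite{CR}.
Lemma~\ref{lem:lip} is a bipartite analogue of a continuity bound of Salez
\cite[Prop.~2]{Sal}. Our contribution is to combine these ideas so that the
final graph of the decoder is not needed.

Section~\ref{sec:code} sets up the coding scheme, and
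Section~\ref{sec:design} proves the construction theorem. In
Section~\ref{sec:prelim} we express the equivocation through code dimensions
and prove the Lipschitz bound. Section~\ref{sec:main} proves the entropy
formula. Sections~\ref{sec:ex} and \ref{sec:conc} contain examples and
concluding remarks. The Appendix recovers the exact growth rate of the average
number of codewords \cite[Thm.~V.7]{RATKS}, which our proof of the entropy
formula does not use.

\section{Code Construction}\label{sec:code}

We begin with the encoder. Let $H$ be a binary matrix with $n$ columns, whose
rows are divided into two submatrices $H_1$ and $H_2$.

\begin{definition}[Coset Encoding]
The message $\ul S$ is uniform on $H_2(\ker H_1)$, which contains all binary
vectors of the appropriate length when $H$ has full row rank. Alice sends a
uniformly chosen solution $\ul X$ of $H_1\ul X=0$, $H_2\ul X=\ul S$.
Equivalently, $\ul X$ is uniform on $\ker H_1$ and $\ul S=H_2\ul X$.
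\end{definition}

The matrix is drawn from an ensemble with edge types $j=1,\dots,J$. We need
$J=2$ for $H$ and $J=1$ for $H_1$, and we treat both cases together. For
$l=(l_1,\dots,l_J)$ we write $z^l=\prod_j z_j^{l_j}$. Inequalities between
vectors are componentwise, and $\one$ is the all-one vector.

\begin{definition}[Ensemble]
Let $\Lambda(z)=\sum_l\Lambda_l z^l$ and
$\Gamma^{(j)}(s)=\sum_{r\ge1}\Gamma^{(j)}_r s^r$ be polynomials whose
coefficients are probability distributions. Put
\[
 L_j=\partial_j\Lambda(\one)>0,\qquad c_j=L_j/\Gamma^{(j)\prime}(1).
\]
A graph $G$ of length $n$ has $n\Lambda_l$ variable nodes of degree $l$, each
with $l_j$ sockets of type $j$. It has $nc_j\Gamma^{(j)}_r$ check nodes with
$r$ sockets, all of type $j$. Independently for each type, the $nL_j$ sockets
on the two sides are joined by a uniform bijection. The edges of type $j$,
counted modulo two, form $H_j$. The design rate is
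$R_{\rm des}=1-\sum_jc_j$.
\end{definition}

As usual, $n$ runs through the lengths for which the node counts are integers.
If $H$ is drawn from $\{\Lambda,\Gamma^{(1)},\Gamma^{(2)}\}$, then $H_1$ is
drawn from the \emph{type one ensemble} $\{\Lambda(s,1),\Gamma^{(1)}\}$.
Variable nodes of degree zero are permitted.

From the edge perspective the degree distributions are
$\lambda^{(j)}=\partial_j\Lambda/L_j$ and
$\rho^{(j)}=\Gamma^{(j)\prime}/\Gamma^{(j)\prime}(1)$. Define maps $f$ and $g$
of $[0,1]^J$ into itself by
\[
 f_j(y)=\epsilon\lambda^{(j)}(y),\qquad g_j(x)=1-\rho^{(j)}(1-x_j).
\]
Density evolution is the recursion
\begin{equation}\label{eq:de}
 x^{(0)}=y^{(0)}=\one,\qquad x^{(t+1)}=f(y^{(t)}),\qquad
 y^{(t+1)}=g(x^{(t+1)}).
\end{equation}
The maps are continuous and nondecreasing. Hence the two sequences decrease to
limits that satisfy $x^*=f(y^*)$ and $y^*=g(x^*)$. The threshold is the
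supremum of the $\epsilon$ for which $x^*=0$. We use (\ref{eq:de}) only as a
recursion of real numbers.

Logarithms are binary, $h$ is the binary entropy function, and
$\mathrm{coef}\{F(s),s^r\}$ is the coefficient of $s^r$ in $F$.

\section{Design}\label{sec:design}

The construction of \cite{RATKS} is stated in terms of the edge fractions
$\lambda^{(j)}_l=l_j\Lambda_l/L_j$. From the node perspective it gives half of
the edges of each variable node to each type, and the theorem follows by
symmetry.

\begin{thm}[{\cite[Thm.~III.1]{RATKS}}]\label{thm:design}
Let the standard ensemble $(\lambda,\rho)$ have design rate $R$ and threshold
$\epsilon^\star$. Set $\rho^{(1)}=\rho^{(2)}=\rho$ and
\[
 \lambda^{(1)}_{i,i}=\lambda^{(2)}_{i,i}=\lambda_{2i},\qquad
 \lambda^{(1)}_{i,i+1}=\lambda^{(2)}_{i+1,i}=\frac{i\,\lambda_{2i+1}}{2i+1},
 \qquad
 \lambda^{(1)}_{i+1,i}=\lambda^{(2)}_{i,i+1}=\frac{(i+1)\lambda_{2i+1}}{2i+1},
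\]
with all other edge fractions zero. This defines a two edge type ensemble with
design rate $R$ and threshold $\epsilon^\star$.
\end{thm}

\begin{IEEEproof}
Let $V(s)=\sum_kV_ks^k$ be the node perspective form of $\lambda$, so that
$\lambda=V'/V'(1)$. Put
\[
 \Lambda(z_1,z_2)=\frac12\sum_kV_k\left(
 z_1^{\lfloor k/2\rfloor}z_2^{\lceil k/2\rceil}
 +z_1^{\lceil k/2\rceil}z_2^{\lfloor k/2\rfloor}\right).
\]
This polynomial is symmetric and $\Lambda(s,s)=V(s)$. Differentiation gives
\begin{equation}\label{eq:half}
 \partial_1\Lambda(s,s)=\partial_2\Lambda(s,s)=V'(s)/2 .
\end{equation}
Thus $L_1=L_2=V'(1)/2$, and $l_j\Lambda_l/L_j$ takes the stated values because
$\lambda_k=kV_k/V'(1)$. Each type has half of the original edges, hence half of
the original check nodes, so the design rate is $R$. Dividing (\ref{eq:half})
by $L_j$ gives $\lambda^{(j)}(s,s)=\lambda(s)$. Therefore (\ref{eq:de}) stays
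on the diagonal, where it is the recursion of $(\lambda,\rho)$.
\end{IEEEproof}

\section{Preliminary Results for the Equivocation}\label{sec:prelim}

\subsection{Entropies as Dimensions}

Let $I$ be the set of positions erased in $\ul Z$. For a matrix $M$, let
$\ker_IM$ consist of the vectors of $\ker M$ that vanish outside $I$. We write
$H_G$ for entropy when the graph $G$ is fixed.

\begin{lem}\label{lem:dim}
For every $G$,
\[
 H_G(\ul X|\ul Z)=\E_I\dim\ker_IH_1,\qquad
 H_G(\ul X|\ul S,\ul Z)=\E_I\dim\ker_IH,
\]
and $H_G(\ul S|\ul Z)=H_G(\ul X|\ul Z)-H_G(\ul X|\ul S,\ul Z)$.
\end{lem}

\begin{IEEEproof}
Given $\ul Z$, the word $\ul X$ is uniform on a coset of $\ker_IH_1$. Given
also $\ul S$, it is uniform on a coset of $\ker_IH$. The last identity is the
chain rule, since $\ul S$ is a function of $\ul X$.
\end{IEEEproof}

\subsection{Graphs with Idle Sockets}

To compute these dimensions we enlarge the class of ensembles. All degrees
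remain bounded by those of the given ensemble, and $r_{\max}$ is its largest
check degree. Constants in $O(\cdot)$ do not depend on $n$.

\begin{definition}[Profile]
A \emph{profile} is a list $P=(m_j,a_l,b_{jr})$ of nonnegative numbers, with
$r\ge2$, such that
\[
 \sum_l l_ja_l\le m_j,\qquad \sum_r rb_{jr}\le m_j\qquad\text{for all }j.
\]
We write $\|\cdot\|$ for the $\ell_1$ norm of such a list.
\end{definition}

An integer profile $Q$ defines a random graph. For each $j$, there are $m_j$
left sockets and $m_j$ right sockets of type $j$, joined by an independent
uniform bijection. There are $a_l$ variable nodes of degree $l$, which occupy
left sockets, and $b_{jr}$ check nodes of type $j$ and degree $r$, which occupy
right sockets. The remaining sockets are \emph{idle}.

Assign bits to the variable nodes. An edge \emph{carries} the bit of its
variable node, or $0$ if its left socket is idle. The assignment is a
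\emph{codeword} if the bits carried to each check node sum to $0$ and every
edge with an idle right socket carries $0$. Thus an idle left socket stands for
a known bit, and an idle right socket stands for a check node of degree one.

Let $K(Q)$ be the expected dimension of this code. For a real profile $P$,
obtain the integer profile $[nP]$ from $nP$ by rounding the edge counts $nm_j$
up and the node counts down, and set
\[
 K_n(P)=K([nP])/n .
\]
The next lemma shows that small changes of a profile are harmless.

\begin{lem}\label{lem:lip}
Any two integer profiles satisfy $|K(Q)-K(Q')|\le r_{\max}\|Q-Q'\|$.
\end{lem}

\begin{IEEEproof}
We can go from $Q$ to $Q'$ through profiles in $\|Q-Q'\|$ unit steps: add
edges, remove nodes, add nodes, and remove edges, in this order. So it suffices
to consider one addition.

If a variable node is placed on idle sockets, the old code is the subcode in
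which the new bit is $0$. The dimension grows by at most one. If a check node
of degree $r$ is placed on idle sockets, $r$ equations are replaced by their
sum. The dimension grows by at most $r-1$.

To add an edge, give it two new idle sockets. Then exchange its right socket
with that of a uniformly chosen edge of the same type, possibly itself. The
resulting bijection is uniform. The new code consists of the old codewords in
which the chosen edge carries $0$, so the dimension drops by at most one.
\end{IEEEproof}

\section{Equivocation of Two Edge Type LDPC Ensembles}\label{sec:main}

For $x,y\in[0,1]^J$, define $P(x,y)$ by
\begin{equation}\label{eq:family}
 m_j=L_jx_jy_j,\qquad a_l=\epsilon\Lambda_ly^l,\qquad
 b_{jr}=c_j\,\mathrm{coef}\{\Gamma^{(j)}(1-x_j+x_js),s^r\}\quad(r\ge2).
\end{equation}
Here $nb_{jr}$ is the expected number of original type $j$ check nodes that
keep exactly $r$ sockets, when each socket is kept independently with
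probability $x_j$. The numbers of occupied sockets are
\begin{equation}\label{eq:occ}
 \sum_l l_ja_l=L_j\,y_jf_j(y),\qquad \sum_{r\ge2}rb_{jr}=L_j\,x_jg_j(x).
\end{equation}
The first identity is the definition of $\lambda^{(j)}$. The second holds
because a socket is counted when it is kept together with at least one other
socket of its check node.

Call $(x,y)$ \emph{admissible} if $f(y)\le x$ and $g(x)\le y$. By
(\ref{eq:occ}), $P(x,y)$ is then a profile. The pair $(\one,\one)$ is
admissible. By monotonicity, if $(x,y)$ is admissible, then so are $(f(y),y)$
and $(x,g(x))$.

The profile $P^*=P(x^*,y^*)$ has no idle sockets, again by (\ref{eq:occ}). It
is the \emph{residual ensemble} of \cite[Lem.~V.3]{RATKS}, with all counts
divided by the original length $n$. For us this is only a definition. The
following lemma connects it with the original ensemble.

\begin{lem}\label{lem:step}
Let $(x,y)$ be admissible, and let $P'$ be either $P(f(y),y)$ or $P(x,g(x))$.
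Then
\[
 K_n(P(x,y))=K_n(P')+o(1).
\]
\end{lem}

\begin{IEEEproof}
Take a random graph with profile $[nP(x,y)]$. Apply operation (L) if
$P'=P(f(y),y)$, and operation (R) otherwise.
\begin{itemize}
\item[(L)] Delete every edge whose left socket is idle. Discard each check node
that is left with fewer than two sockets, and let any remaining socket of that
node become idle.
\item[(R)] Delete every edge whose right socket is idle. Discard each variable
node that loses a socket, and let its remaining sockets become idle.
\end{itemize}
The dimension of the code does not change. Indeed, the edges deleted in (L)
carry $0$, and the equations deleted in (R) say exactly that the discarded
variable nodes are $0$.

Either operation keeps the occupied sockets on one side and their partners on
the other. The partners of type $j$ form a uniform subset $T_j$ of fixed size,
independently for each $j$. These sets determine the new profile $Q'$. Given
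them, the surviving bijections are uniform and independent. Hence
\[
 K([nP(x,y)])=\E K(Q').
\]
By Lemma~\ref{lem:lip}, it remains to show that $\E\|Q'-nP'\|=O(\sqrt n)$.

By admissibility we can choose $p\in[0,1]^J$ with
\[
 p_jx_j=f_j(y)\ \text{ for (L)},\qquad p_jy_j=g_j(x)\ \text{ for (R)}.
\]
By (\ref{eq:occ}), $|T_j|=np_jm_j+O(1)$, and $p_jm_j$ is the edge count of
$P'$. For the node counts, replace $T_j$ by a set that contains each of the
$\lceil nm_j\rceil$ sockets independently with probability $p_j$. We can take
both sets to be initial segments of one random ordering. They then differ in
$O(\sqrt n)$ sockets on average, because the second size is binomial with mean
$|T_j|+O(1)$. Each socket belongs to at most one node, so the node counts also
change by $O(\sqrt n)$ on average.

After this replacement the nodes behave independently. Each node count has
variance $O(n)$, and its mean agrees with $nP'$ up to $O(1)$:
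\begin{itemize}
\item In (L) the variable nodes are untouched. Keeping a check socket with
probability $x_j$ and then with probability $p_j$ amounts to keeping it with
probability $p_jx_j=f_j(y)$.
\item In (R) the check nodes are untouched. A variable node of degree $l$
survives with probability $p^l$, which turns $a_l$ into
$\epsilon\Lambda_ly^lp^l=\epsilon\Lambda_l\,g(x)^l$.
\end{itemize}
This gives the required bound.
\end{IEEEproof}

We next state the counting criterion. The \emph{design dimension} of a profile
is the number of variables minus the number of equations,
\[
 D(P)=\sum_la_l-\sum_{j,r}b_{jr}-\sum_j\Big(m_j-\sum_rrb_{jr}\Big).
\]
Let $q_r(v)=\frac12\big((1+v)^r+(1-v)^r\big)$, the generating function of the
even subsets of an $r$-set. For $e\in[0,1]^J$ define
\begin{align*}
 \alpha(e)&=\inf_{u_1,\dots,u_J>0}
   \Big\{\sum_la_l\log(1+u^l)-\sum_jm_je_j\log u_j\Big\},\\
 \beta_j(e_j)&=\inf_{v>0}\Big\{\sum_rb_{jr}\log q_r(v)-m_je_j\log v\Big\},\\
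 \theta_P(e)&=\alpha(e)+\sum_j\big(\beta_j(e_j)-m_jh(e_j)\big)-D(P).
\end{align*}
Let $\mathcal E_P$ be the set of $e$ for which there are $\sigma_l\in[0,1]$
with $m_je_j=\sum_ll_ja_l\sigma_l$ for all $j$. Put
\[
 \theta^*(P)=\sup_{e\in\mathcal E_P}\theta_P(e).
\]
For an ordinary ensemble, normalized so that $\sum_la_l=1$, these are the
function $\theta$ and the set $\mathcal E$ of \cite[Thm.~V.7]{RATKS}. There the
infima are evaluated through their stationarity equations. Scaling $P$ scales
$\theta_P$, so the criterion $\theta^*(P)=0$ does not depend on the
normalization.

\begin{lem}\label{lem:count}
Let $N$ be the number of codewords of a random graph with profile $[nP]$. Then
\[
 D(P)-o(1)\le K_n(P)\le\frac1n\log\E N\le D(P)+\theta^*(P)+o(1).
\]
\end{lem}

\begin{IEEEproof}
Every code with this profile has dimension at least $D([nP])=nD(P)+O(1)$,
which gives the first inequality. The second is Jensen's inequality.

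For the third, ignore types with $m_j=0$ and put $M_j=\lceil nm_j\rceil$. Let
$A(w)$ count the assignments that put a one on exactly $w_j$ edges of type $j$,
for each $j$. Let $B_j(w_j)$ count the sets of $w_j$ right sockets of type $j$
that avoid the idle sockets and meet every check node evenly. The ones of a
fixed assignment are sent to uniform sets of right sockets, so
\begin{equation}\label{eq:EN}
 \E N=\sum_wA(w)\prod_j\frac{B_j(w_j)}{\binom{M_j}{w_j}} .
\end{equation}
If $A(w)>0$, then the vector with entries $e_j=w_j/(nm_j)$ lies in
$\mathcal E_P$. The generating functions of $A$ and $B_j$ are
$\prod_l(1+u^l)^{\lfloor na_l\rfloor}$ and
$\prod_rq_r(v)^{\lfloor nb_{jr}\rfloor}$. At positive arguments, each of their
terms is at most the whole sum and each factor is at least one. Therefore
\[
 A(w)\le2^{n\alpha(e)},\qquad B_j(w_j)\le2^{n\beta_j(e_j)} .
\]
The usual entropy bound for binomial coefficients \cite[Ch.~11]{CT} gives
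\[
 (M_j+1)\binom{M_j}{w_j}\ge2^{M_jh(w_j/M_j)}\ge2^{nm_jh(e_j)},
\]
where the last step holds because $Mh(w/M)$ is nondecreasing in $M$. As
(\ref{eq:EN}) has at most $\prod_j(M_j+1)$ terms, we obtain
$\E N\le2^{n(D(P)+\theta^*(P))}\prod_j(M_j+1)^2$.
\end{IEEEproof}

We can now prove the entropy formula. It contains
\cite[Thms.~IV.2 and V.12]{RATKS}.

\begin{thm}\label{thm:main}
Consider coset encoding with a random graph $G$ from
$\{\Lambda,\Gamma^{(1)},\Gamma^{(2)}\}$. For every $\epsilon\in[0,1]$,
\begin{equation}\label{eq:transfer}
 \frac1n\E H_G(\ul X|\ul S,\ul Z)=K_n(P^*)+o(1).
\end{equation}
If $\theta^*(P^*)=0$, then
\begin{equation}\label{eq:formula}
 \lim_{n\to\infty}\frac1n\E H_G(\ul X|\ul S,\ul Z)=D(P^*)
 =\epsilon\Lambda(y^*)\,R^r_{\rm des},
\end{equation}
where $R^r_{\rm des}$ is the design rate of the residual ensemble. More
generally, (\ref{eq:formula}) holds if and only if the rate of a random code
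from the residual ensemble converges in probability to $R^r_{\rm des}$. (If the
residual ensemble is empty, that is, $P^*=0$, then the limit is $0$.)

The same statements hold for $H_G(\ul X|\ul Z)$, with $P^*$ replaced by the
residual profile $P_1^*$ of the type one ensemble.
\end{thm}

\begin{IEEEproof}
Given the erased set $I$, remove from $G$ the unerased variable nodes and the
check nodes of degree one, and let their sockets become idle. The result is a
random graph with an integer profile $Q$, and its code is $\ker_IH$. The only
random entries of $Q$ are the binomial counts $a_l$, so
$\E\|Q-nP(\one,\one)\|=O(\sqrt n)$. By Lemmas~\ref{lem:dim} and \ref{lem:lip},
\[
 \frac1n\E H_G(\ul X|\ul S,\ul Z)=\frac1n\E K(Q)=K_n(P(\one,\one))+o(1).
\]
For fixed $t$, we apply Lemma~\ref{lem:step} $2t$ times, which turns the right
side into $K_n(P(x^{(t)},y^{(t)}))+o(1)$. Lemma~\ref{lem:lip} then gives
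\[
 \limsup_{n\to\infty}\Big|\frac1n\E H_G(\ul X|\ul S,\ul Z)-K_n(P^*)\Big|
 \le r_{\max}\big\|P(x^{(t)},y^{(t)})-P^*\big\| .
\]
The right side tends to zero as $t\to\infty$, since (\ref{eq:family}) is
continuous in $(x,y)$. This proves (\ref{eq:transfer}).

The profile $P^*$ has $\epsilon\Lambda(y^*)$ variable nodes, so
$D(P^*)=\epsilon\Lambda(y^*)R^r_{\rm des}$. If $\theta^*(P^*)=0$, then
$K_n(P^*)\to D(P^*)$ by Lemma~\ref{lem:count}, and (\ref{eq:formula}) follows.
In general, the dimension of the residual code divided by $n$ lies between
$D(P^*)-O(1/n)$ and $1$. Hence its mean tends to $D(P^*)$ if and only if it
tends to $D(P^*)$ in probability. For $H_G(\ul X|\ul Z)$, use the same argument
with $J=1$.
\end{IEEEproof}

{\it Remark:} By Lemma~\ref{lem:lip}, the way in which the residual counts are
rounded has no effect on the theorem. Note also that Lemma~\ref{lem:count} and
Markov's inequality give \cite[Cor.~V.8]{RATKS}: if an ensemble of length $n$
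has $\theta^*=0$, its rate exceeds $R_{\rm des}+\delta$ with probability at most
$2^{-n\delta+o(n)}$.

To compute the equivocation, one runs (\ref{eq:de}) for the full ensemble and
for the type one ensemble. If $\theta^*(P^*)=\theta^*(P_1^*)=0$, then
Lemma~\ref{lem:dim} and Theorem~\ref{thm:main} give
\[
 \lim_{n\to\infty}\frac1n\E H_G(\ul S|\ul Z)=D(P_1^*)-D(P^*).
\]
By (\ref{eq:family}), each design dimension is the value, for the respective
ensemble, of
\begin{equation}\label{eq:explicit}
 \epsilon\Lambda(y^*)-\sum_jc_j\Big(1-\Gamma^{(j)}(1-x_j^*)
 -x_j^*\,\Gamma^{(j)\prime}(1-x_j^*)\Big).
\end{equation}

\section{Examples}\label{sec:ex}

\begin{example}
Take $\Lambda(z)=z_1^3z_2^3$, $\Gamma^{(1)}(s)=s^6$,
$\Gamma^{(2)}(s)=s^{12}$, and $\epsilon=0.75$. Then (\ref{eq:explicit}) gives
$D(P_1^*)\approx0.250124$ and $D(P^*)\approx0.000124$. These values agree with
\cite[Example~3]{RATKS}, where the two criteria are checked numerically.
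\end{example}

\begin{example}
For $\Lambda(z)=z_1z_2$ the criterion can be verified by hand. The profile
$P^*$ has $m_1=m_2=a_{1,1}=m$, say. If $m>0$, then $\mathcal E_{P^*}$ is the
diagonal and $\alpha(e,e)=mh(e)$. For $r\ge2$ we have
$|1+v|^r+|1-v|^r\le(2+2v^2)^{r/2}$. Hence
$q_r(v)\le2^{r/2-1}(1+v^2)^{r/2}$, and
\[
 \beta_j(e)\le\frac m2-\sum_rb_{jr}+\frac m2h(e).
\]
Summing over $j$ gives $\theta_{P^*}\le0$. Since $\theta^*\ge0$ by
Lemma~\ref{lem:count}, the criterion holds. Thus (\ref{eq:formula}) is valid
for all check degree distributions and all $\epsilon$.
\end{example}

\section{Conclusion}\label{sec:conc}

We have derived the entropy formula of \cite{RATKS} from the continuity of the
expected code dimension and its invariance under two edge deletions. The
reduction (\ref{eq:transfer}) to the residual ensemble requires no hypothesis
on the fixed point, and its proof is the same for any number of edge types. The
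criterion $\theta^*=0$ enters only when the dimension of the residual code is
evaluated. When it fails, our argument gives only the bounds of
Lemma~\ref{lem:count}. A comparably short evaluation in that case would be of
interest.

\appendices
\section{Exact Growth Rate of the Average Number of Codewords}

For completeness we show that the last bound of Lemma~\ref{lem:count} is tight,
which is the statement of \cite[Thm.~V.7]{RATKS}. We use two classical facts.
First, if a continuous function is concave in $\sigma$ on a compact convex set
and affine in $\xi\in\mathbb R^J$, then $\inf_\xi$ and $\max_\sigma$ commute
\cite{Sion}. Second, a product of polynomials with positive log-concave
coefficients has positive log-concave coefficients \cite{Sta}.

\begin{thm}
As $n\to\infty$ through values for which $nP$ is an integer profile,
$\frac1n\log\E N\to D(P)+\theta^*(P)$.
\end{thm}

\begin{IEEEproof}
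Ignore types with $m_j=0$, and fix $e\in\mathcal E_P$ with
$\theta_P(e)>-\infty$. By Lemma~\ref{lem:count}, it suffices to find a term of
(\ref{eq:EN}) that is at least $2^{n(D(P)+\theta_P(e))-o(n)}$.

Insert $\log(1+s)=\max_{0\le\sigma\le1}\{h(\sigma)+\sigma\log s\}$ into the
definition of $\alpha$, and apply the first fact with $\xi_j=\log u_j$. This
yields $\sigma_l\in[0,1]$ with
\[
 \alpha(e)=\sum_la_lh(\sigma_l),\qquad
 \sum_ll_ja_l\sigma_l=m_je_j\quad\text{for all }j.
\]
Put $k_l=2\lfloor na_l\sigma_l/2\rfloor$ and $w=\sum_lk_l\,l$. Then
\[
 A(w)\ge\prod_l\binom{na_l}{k_l}=2^{n\alpha(e)-o(n)}.
\]
Moreover, $w_j$ is even, and $w_j=\tau_jnm_je_j$ with $0\le\tau_j\le1$ and
$\tau_j\to1$.

As a polynomial in $v^2$, $q_r$ has the positive log-concave coefficients
$\binom r{2i}$. By the second fact, the coefficients of
$F_j=\prod_rq_r^{nb_{jr}}$ as a polynomial in $v^2$ are also positive and
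log-concave. Since $\beta_j(e_j)>-\infty$, the degree of $F_j$ in $v$ is at
least $nm_je_j\ge w_j$. By log-concavity, there is a $v>0$ for which
$B_j(w_j)v^{w_j}$ is a largest term of $F_j(v)$. Hence
\[
 (M_j+1)B_j(w_j)\ge F_j(v)v^{-w_j}\ge2^{n\beta_j(\tau_je_j)}
 \ge2^{n\tau_j\beta_j(e_j)},
\]
where the last step uses $q_r\ge1$ and $\tau_j\le1$. Finally,
$\binom{M_j}{w_j}\le2^{nm_jh(e_j)+o(n)}$. These bounds show that the term of
(\ref{eq:EN}) indexed by $w$ has the required size.
\end{IEEEproof}

\end{document}
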